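\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem*{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Y}{\mathbb Y}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\TV}{d_{\mathrm{TV}}}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\const}{const}
\DeclareMathOperator{\arm}{arm}
\DeclareMathOperator{\leg}{leg}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Jack--Schur--Weyl partitions at the critical edge]{Asymptotics of Jack--Schur--Weyl random partitions at the critical edge}
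\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Borodin and Olshanski proved that poissonized Schur--Weyl partitions converge, at the critical edge found by Biane, to the discrete Hermite point process. We prove that an edge limit exists for the Jack deformation of the model with any parameter $\theta>0$, and without poissonization. The convergence holds in total variation, at a power rate, on growing windows, and jointly for several sizes of the partition. The case $\theta=1$ contains Biane's conjecture in its original form. For other $\theta$ the limit is a $\beta$-analog of the discrete Hermite process, with $\beta=2\theta$. The proof compares models of different sizes by a monotone coupling.

The Jack versions of the Meixner and Krawtchouk ensembles have the same limit. This yields a duality between the limit processes with parameters $\theta$ and $1/\theta$.
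\end{abstract}

\maketitle

\section*{Introduction}

The starting point of this paper is a question of Biane about the decomposition of $(\mathbb C^N)^{\otimes n}$ under $S_n\times U(N)$. The relative dimensions of the components form a probability measure on partitions $\la$ of $n$ with at most $N$ rows. Biane \cite{Bi} found the limit shape of $\la$ for $n$ of order $N^2$. The regime $n\sim N^2$ is critical: this is when the diagram reaches its $N$th row. He conjectured that for $n=N^2+(s+o(1))N^{3/2}$ the shortest rows have a nontrivial limit, with no scaling; see \cite[Conjecture 2.1]{BO1}.

Borodin and Olshanski \cite[Theorem 4.1]{BO1} proved the variant in which $n$ is a Poisson random variable with mean $N^2+(s+o(1))N^{3/2}$. They showed that the set $\{\la_i+N-i\}$ then converges to the determinantal process on $\Z_+=\{0,1,\dots\}$ with the \emph{discrete Hermite kernel}
\[
K^{\mathrm{Hermite}}_s(x,y)=(\pi\,x!\,y!\,2^{x+y})^{-1/2}\int_{s/\sqrt2}^\infty e^{-t^2}H_x(t)H_y(t)\,dt .
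\]

The model has a standard deformation, associated with Jack polynomials. Fix $\theta>0$ and encode $\la$ by the configuration
\[
X(\la)=\{x_0<\dots<x_{N-1}\}\subset\Z_++\theta\Z_+,\qquad x_i=\la_{N-i}+\theta i .
\]
The \emph{Jack--Schur--Weyl measure} $M_{n,N}$ gives a partition of $n$ the weight
\[
\const\cdot\prod_{i<j}\frac{\Gamma(x_j-x_i+1)\,\Gamma(x_j-x_i+\theta)}{\Gamma(x_j-x_i)\,\Gamma(x_j-x_i+1-\theta)}\cdot\prod_i\frac1{\Gamma(x_i+1)} .
\]
Biane's model is the case $\theta=1$. The measures $M_{n,N}$, $n=0,1,\dots$, are the marginals of a Markov chain $\la(0)\subset\la(1)\subset\cdots$, recalled in \S1.

Write $X|_K=X\cap[0,K)$, and let $\TV$ denote the total variation distance between laws. We prove the following (Theorem \ref{t:main} and Corollary \ref{c:biane}).

\begin{mainthm}
For every $\theta>0$ there are jointly distributed random subsets $X^\theta(s)$, $s\in\R$, of $\Z_++\theta\Z_+$ with the following property. Let $S\ge1$, $\delta>0$, $K\ge1$, and let $n_1,\dots,n_k\in\Z_+$ be of the form
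\[
n_j=\theta N^2+s_j\sqrt\theta\,N^{3/2},\qquad |s_j|\le S .
\]
Then, with $C$ depending only on $\theta$, $S$ and $\delta$,
\[
\TV\Big(\big(X(\la(n_j))|_K\big)_{j\le k},\ \big(X^\theta(s_j)|_K\big)_{j\le k}\Big)\le C\,k\,K^{3/2}N^{-1/6+\delta}.
\]
The process $X^1(s)$ is determinantal with kernel $K_s^{\mathrm{Hermite}}$.
\end{mainthm}

In particular, the limit describes the $N^\gamma$ shortest rows simultaneously, for any $\gamma<1/9$. We do not claim that these exponents are optimal.

We call $X^\theta(s)$ the \emph{discrete $\beta$-Hermite process}, where $\beta=2\theta$. We have no formula for its correlation functions when $\theta\ne1$. In \S5 we show that it has full support and that its laws for different $s$ are mutually singular. For rational $\theta$ we also express gap probabilities through the Gaussian $\beta$-ensemble.

The closest earlier results concern $\theta=1$ and rest on correlation kernels. Borodin and Olshanski \cite{BO2} obtained the discrete Hermite process from other orthogonal polynomial ensembles. Betea, Nazarov, Nikitin and Scrimshaw \cite{BNNS} obtained it from inhomogeneous measures related to skew Howe duality. Depoissonization in the bulk of Biane's model is due to Mkrtchyan \cite{Mk}.

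For general $\theta$, the poissonized model is a discrete $\beta$-ensemble in the sense of Borodin, Gorin and Guionnet \cite{BGG}. Global asymptotics of such models are studied in \cite{BGG,BoGG,DS}. At a soft edge, Guionnet and Huang \cite{GH} proved convergence to the Tracy--Widom $\beta$ law for $\beta\ge1$; their hypotheses exclude the present case, where the edge meets the end of the lattice. Xu \cite{Xu} recently proved multi-time moment convergence at the soft edge for all $\beta$. The lattice disappears in all these limits. We know of no earlier limit theorem which resolves individual lattice sites for an arbitrary fixed $\beta$.

Having neither a kernel nor a candidate for the limit, we show that the laws form a Cauchy sequence. Take two systems of comparable sizes, with parameters $s$ and $s+\eps$, and freeze all but the first $L\asymp N^{1/3}$ particles in each. A local law (\S2) shows that for $\eps\asymp N^{-1/6+\delta}$ the frozen particles of the second system create a field that is everywhere more favorable to jumps to the right. The first $L$ particles can therefore be coupled monotonically (\S3). So each system is squeezed between two nearly equal copies of the other (\S4).

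Several ingredients are borrowed. The local law is derived from Nekrasov's equation \cite{BGG}, and the idea of testing a loop equation against powers of its own error term is taken from Bourgade, Mody and Pain \cite{BMP}. Conditioning on distant particles is familiar from \cite{BEY,GH}. The coupling of two reversible chains is Holley's argument \cite{Ho}. Local statistics of tilings were obtained from monotone comparison by Aggarwal \cite{Ag}, and depoissonization by monotonicity follows Johansson \cite{Jo}.

In \S6 we apply the same comparison to the Jack versions of the Meixner and Krawtchouk ensembles. As a consequence, exchanging rows and columns takes $X^\theta(s)$ to $X^{1/\theta}(-s/\sqrt\theta)$.

\section{Preliminaries and the Jack--Schur--Weyl model}

The facts in this section are known; see \cite{Ke,GS,BGG}. Let $\Y(N)$ be the set of Young diagrams with at most $N$ rows. We identify $\la\in\Y(N)$ with $X=X(\la)$ and call such sets \emph{configurations}. For a box $(i,j)\in\la$ put $\arm=\la_i-j$, $\leg=\la'_j-i$ and $\ct=(j-1)-\theta(i-1)$. Let
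\[
[u]_\la=\prod_{\square\in\la}(u+\ct),\qquad
\cH(\la)=\prod_{\square\in\la}(\arm+\theta\leg+1)(\arm+\theta\leg+\theta).
\]
Multiplying along rows gives the standard identity (see \cite[VI.10]{Ma}, \cite{GS})
\begin{equation}\label{e:W}
W(\la):=\frac{[\theta N]_\la}{\cH(\la)}=\const(N)\,\frac{\prod_{i<j}Q(x_j-x_i)}{\prod_i\Gamma(x_i+1)},
\qquad Q(d)=\frac{\Gamma(d+1)\Gamma(d+\theta)}{\Gamma(d)\Gamma(d+1-\theta)} .
\end{equation}
The Jack--Schur--Weyl measure is $M_{n,N}(\la)=n!\,N^{-n}W(\la)$, where $|\la|=n$. For $\theta=1$, the hook formulas show that this is the relative dimension of the $\la$-component of $(\mathbb C^N)^{\otimes n}$.

Let $X\pm e_i$ be the result of replacing $x_i$ by $x_i\pm1$, and set
\[
\rho_i=\prod_{j\ne i}\Big(1+\frac\theta{x_i-x_j}\Big),\qquad
\sigma_i=\prod_{j\ne i}\Big(1-\frac\theta{x_i-x_j}\Big),\qquad
G(z)=\prod_j\frac{z-x_j}{z-x_j-\theta}.
\]

\begin{lemma}\label{l:rates}
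{\rm(a)} All factors of $\rho_i$ and $\sigma_i$ are nonnegative. Moreover, $\rho_i>0$ exactly when $X+e_i$ is a configuration, and $x_i\sigma_i>0$ exactly when $X-e_i$ is one.

{\rm(b)} If $X+e_i$ is a configuration, then $W(X)\rho_i(X)=W(X+e_i)\,(x_i+1)\,\sigma_i(X+e_i)$.

{\rm(c)} We have $\sum\rho_i=\sum\sigma_i=N$, $\sum x_i\sigma_i=|\la|$, and
\begin{equation}\label{e:pf}
G(z)=1+\theta\sum_i\frac{\rho_i}{z-x_i-\theta},\qquad \frac1{G(z)}=1-\theta\sum_i\frac{\sigma_i}{z-x_i}.
\end{equation}
\end{lemma}

\begin{proof}
Claim (a) holds because $x_0\in\Z_+$ and $x_{i+1}-x_i\in\theta+\Z_+$. For (b), let $d=x_i-x_j$. Whatever the sign of $d$, the move multiplies $Q(|d|)$ by $(1+\frac\theta d)/(1-\frac\theta{d+1})$. Formulas \eqref{e:pf} are partial fraction expansions. The three sums are read off from the coefficients of $z^{-1}$ and $z^{-2}$ at infinity.
\end{proof}

Let $\la(n)$ be the Markov chain which starts at the empty diagram and moves from $X$ to $X+e_i$ with probability $\rho_i/N$.

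\begin{lemma}\label{l:chain}
The law of $\la(n)$ is $M_{n,N}$.
\end{lemma}

\begin{proof}
Summing over those $i$ for which $X-e_i$ is a configuration, Lemma \ref{l:rates} gives
\[
\sum_iW(X-e_i)\rho_i(X-e_i)=W(X)\sum_ix_i\sigma_i=|\la|\,W(X).
\]
The claim follows by induction on $n$.
\end{proof}

We treat three poissonized or mixed models together. Let $\varphi(x)=a+bx$ with $a>0$ and $b<1$. The \emph{ensemble $(N,a,b)$} is the probability measure on $\Y(N)$ proportional to
\begin{equation}\label{e:ens}
W(\la)\prod_{\square\in\la}\varphi\big(\theta(N-1)+\ct\big).
\end{equation}
If $b<0$, we require that $-a/b=M+\theta(N-1)$ for a positive integer $M$; the measure then lives on diagrams with $\la_1\le M$. For $\theta=1$ the cases $b=0$, $b>0$, $b<0$ are the Charlier, Meixner and Krawtchouk ensembles. The move $X\to X+e_i$ multiplies the product in \eqref{e:ens} by $\varphi(x_i)$. Hence, with $B_i=\varphi(x_i)\rho_i$ and $D_i=x_i\sigma_i$,
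\begin{equation}\label{e:db}
\Prob(X)\,B_i(X)=\Prob(X+e_i)\,D_i(X+e_i).
\end{equation}
On the support of the ensemble, $B_i$ and $D_i$ are nonnegative, and they vanish exactly when $X+e_i$, respectively $X-e_i$, is outside the support.

From now on we assume that the parameters are critical:
\begin{equation}\label{e:crit}
\nu:=(1-b)\theta N,\qquad a=\nu+s\sqrt\nu,\qquad |s|\le S,\qquad -S\le b\le1-1/S .
\end{equation}
Then $N\asymp\nu$. The number $S\ge1$ is fixed but arbitrary, and we enlarge it without comment. Constants $c,C>0$ and the symbol $O$ may depend on $\theta$, $S$, and on the parameters $q$, $\delta$ below. We take $\nu$ large in terms of these.

Finally, let $\Pi$ be a Poisson process of rate one, independent of the chain. For $\nu=\theta N$ put
\begin{equation}\label{e:XN}
X_N(s)=X\Big(\la\big(\Pi(N\nu+sN\sqrt\nu)\big)\Big).
\end{equation}
This is a Markov process in $s$. Its $i$th particle jumps to the right at rate $\sqrt\nu\rho_i$, and the total jump rate is $N\sqrt\nu$. By Lemma \ref{l:chain}, $X_N(s)$ has the law $e^{-aN}a^{|\la|}W(\la)$ with $a=\nu+s\sqrt\nu$. This is the ensemble $(N,a,0)$.

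\section{The local law}

Let $\cE\subset\R_+$ be the union of the disjoint intervals $[x_j,x_j+\theta)$. For $z\notin\R_+$ put $\eta=\operatorname{dist}(z,\R_+)$ and
\[
m(z)=\int_\cE\frac{dy}{z-y},\qquad f(z)=m(z)-\tfrac12\log(-z/\nu).
\]
All branches are principal. Thus $G=e^m=\sqrt{-z/\nu}\,e^f$. We write $d_i=|z-x_i-\theta|$, so that $d_i\ge\eta$.

\begin{lemma}\label{l:det}
For every configuration,
\[
|m'(z)|\le\frac\pi\eta,\qquad \sum_i\frac{\rho_i}{d_i^2}\le\frac{\pi|G(z)|}{\theta\eta},\qquad |\im f(z)|\le\frac\pi2 .
\]
\end{lemma}

\begin{proof}
By symmetry and continuity we may take $\im z>0$. The inequality $\int_0^\infty|z-y|^{-2}dy\le\pi/\eta$ gives the first bound, and also $|\im m|\le\pi\im z/\eta$. The second bound follows, since by \eqref{e:pf}
\[
\theta\im z\sum_i\rho_id_i^{-2}=|\im G|\le|G|\,|\im m| .
\]
Lastly, let $\psi=-\arg(-z)=\int_0^\infty\im z\,|z-y|^{-2}dy<\pi$. Then $-\psi\le\im m\le0$ and $\im f=\im m+\psi/2$.
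\end{proof}

Let $\|\cdot\|_q$ be the $L^q$ norm with respect to an ensemble satisfying \eqref{e:crit}.

\begin{proposition}\label{p:local}
For every $q\ge2$ there is $\eta_0\ge1$ such that, whenever $\eta\ge\eta_0$ and $|z|\le\sqrt\nu$,
\[
\Big\|f(z)-\frac s{2\sqrt{-z}}\Big\|_q\le C\Big(\frac1\eta+\sqrt{\frac{|z|}\nu}\Big),\qquad
\|G(z)\|_q\le C\sqrt{\frac{|z|}\nu}.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: deterministic estimates.} Put
\[
U=\varphi(z-\theta)G(z),\qquad V=\frac{z+1-\theta}{G(z+1-\theta)} .
\]
Lemma \ref{l:rates}(c) and \eqref{e:crit} give
\begin{equation}\label{e:UV}
\begin{gathered}
U+V=s\sqrt\nu+(1+b)z+1-\theta-b\theta+R,\\
R:=\theta\sum_i\Big(\frac{B_i}{z-\theta-x_i}-\frac{D_i}{z-\theta-x_i+1}\Big).
\end{gathered}
\end{equation}
Since $\eta\le|z|\le\sqrt\nu$, we have $\varphi(z-\theta)=\nu(1+O(1/\eta))$. The bound on $m'$ gives $G(z+1-\theta)=G(z)(1+O(1/\eta))$. Hence
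\begin{equation}\label{e:UVf}
U=\sqrt\nu\sqrt{-z}\,e^f\big(1+O(1/\eta)\big),\qquad V=-\sqrt\nu\sqrt{-z}\,e^{-f}\big(1+O(1/\eta)\big).
\end{equation}
Let $\omega=\sqrt{\nu|z|}$ and $T=\omega+|R|$. Then $|U+V|\le CT$ and $|UV|\le C\omega^2$. As $|U|+|V|\le|U+V|+2\sqrt{|UV|}$, we get, for $\eta_0$ large,
\begin{equation}\label{e:T}
|U|+|V|\le CT,\qquad \nu|G(z)|\le CT,\qquad |e^f|+|e^{-f}|\le CT/\omega .
\end{equation}

The move $X\to X+e_i$ multiplies $G(z)$ by $1+\theta/((z-x_i)(z-x_i-1-\theta))$. So it multiplies each of $U$, $V$ by $1+O(d_i^{-2})$, and
\begin{equation}\label{e:dR}
|R(X+e_i)-R(X)|\le CT(X)/d_i^2 .
\end{equation}
Also $\varphi(x_i)\le|\varphi(z-\theta)|+|b|d_i\le C\nu d_i/\eta$. By Lemma \ref{l:det} and \eqref{e:T},
\begin{equation}\label{e:ward}
\sum_i\frac{B_i}{d_i^3}\le\frac{C\nu}\eta\sum_i\frac{\rho_i}{d_i^2}\le\frac{CT}{\eta^2}.
\end{equation}

\emph{Step 2: moments of $R$.} For a bounded function $F$ of the configuration, \eqref{e:db} gives
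\[
\E[RF]=\theta\sum_i\E\Big[B_i\,\frac{F(X)-F(X+e_i)}{z-\theta-x_i}\Big].
\]
(For $F=1$ this is Nekrasov's equation.) For fixed $N$ and $z$ the functions $U$ and $V$ are bounded, and so is $R$. Take $F=\overline R|R|^{q-2}$. By \eqref{e:dR},
\[
|F(X)-F(X+e_i)|\le CTd_i^{-2}\big(|R|+T/\eta^2\big)^{q-2}.
\]
With $u=\|R\|_q$, the bound \eqref{e:ward} and H\"older's inequality yield
\[
u^q\le\frac C{\eta^2}\,\E\Big[T^2\big(|R|+T/\eta^2\big)^{q-2}\Big]\le\frac C{\eta^2}(\omega+u)^2(u+\omega/\eta)^{q-2}.
\]
If $u\ge\omega/\eta$, this implies $u\le C(\omega+u)/\eta$. For $\eta_0$ large we therefore have in all cases
\begin{equation}\label{e:R}
\|R\|_q\le C\omega/\eta .
\end{equation}
Together with \eqref{e:T}, this proves the bound on $G$.

\emph{Step 3: solving for $f$.} By \eqref{e:UV}--\eqref{e:T},
\[
\sinh f=\frac s{2\sqrt{-z}}+O(\zeta),\qquad \zeta:=\frac1\eta+\sqrt{\frac{|z|}\nu}+\frac{|R|}\omega .
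\]
In the strip $|\im f|\le\pi/2$ we have $|\sinh f|^2=\sinh^2\re f+\sin^2\im f\ge(2/\pi)^2|f|^2$. Considering separately $|\sinh f|\le1$ and $|\sinh f|>1$, we deduce that $|f-\sinh f|\le C|\sinh f|^2$ there. Since $s^2/|z|\le C\zeta$, it follows that
\[
f-\frac s{2\sqrt{-z}}=O(\zeta+\zeta^2).
\]
It remains to apply \eqref{e:R} with $2q$ in place of $q$.
\end{proof}

Let $h(y)$ be the Lebesgue measure of $\cE\cap[0,y]$, and put
\[
\Delta_s(y)=\oint_{|z|=y}\Big|f(z)-\frac s{2\sqrt{-z}}\Big|\,|dz| .
\]

\begin{corollary}\label{c:h}
For $1\le y\le\sqrt\nu$ and $q\ge2$,
\[
\Big|h(y)-\frac y2+\frac{s\sqrt y}\pi\Big|\le\Delta_s(y),\qquad
\|\Delta_s(y)\|_q\le C\Big(\log\nu+\frac{y^{3/2}}{\sqrt\nu}\Big).
\]
\end{corollary}

\begin{proof}
The set $\cE$ has measure $\theta N\le C\nu$, so
\begin{equation}\label{e:crude}
\int_\cE\frac{dt}{|z-t|}\le C\big(\log\nu+\big|\log|\im z|\big|\big).
\end{equation}
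Thus Fubini's theorem applies, and $h(y)=\frac1{2\pi\mathrm i}\oint_{|z|=y}m(z)\,dz$. Writing $z=-ye^{\mathrm it}$ with $|t|<\pi$, one computes
\[
\frac1{2\pi\mathrm i}\oint\frac12\log(-z/\nu)\,dz=\frac y2,\qquad
\frac1{2\pi\mathrm i}\oint\frac{s\,dz}{2\sqrt{-z}}=-\frac{s\sqrt y}\pi .
\]
This proves the first inequality. The part of the circle where $\eta<\eta_0$ has bounded length, and by \eqref{e:crude} it contributes $O(\log\nu)$ to $\Delta_s(y)$. On the rest of the circle we use Minkowski's inequality, Proposition \ref{p:local}, and $\int|dz|/\eta\le C\log\nu$.
\end{proof}

\section{Comparison of two ensembles}

Fix $\delta\in(0,1/6)$. For a large number $r$ put
\[
L=\lfloor r^{1/3}\rfloor,\qquad \Lambda=\lfloor r^{1/3}\log r\rfloor,\qquad \eps=r^{-1/6+\delta}.
\]
We consider two ensembles of the form \eqref{e:crit}, and mark everything related to the second one by a tilde. We assume only that
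\begin{equation}\label{e:two}
\nu,\wt\nu\in[r,2r],\qquad \wt s=s+\eps .
\end{equation}
The particles $x_i$ with $i<L$ are called \emph{inner}, and the others \emph{outer}. We write $X\preceq\wt X$ if $x_i\le\wt x_i$ for all $i<L$.

Let $Z_s(X)$ be the maximum of $\Delta_s(y)$ over $y=1,2,\dots,\Lambda$. Call $X$ \emph{$s$-regular} if $Z_s(X)\le r^{\delta/2}$. Corollary \ref{c:h} with large $q$ and Markov's inequality give
\begin{equation}\label{e:reg}
\Prob\{Z_s(X)>r^{\delta/3}\}\le Cr^{-4}.
\end{equation}

The outer particles act on the inner ones through the function
\[
\Phi(x)=\sqrt\nu\prod_{j\ge L}\frac{x_j-x}{x_j+\theta-x},\qquad 0\le x\le x_L .
\]
Indeed, let $\rho_i^\circ$ and $\sigma_i^\circ$ be the parts of the products $\rho_i$ and $\sigma_i$ with $j<L$. Then for $i<L$
\begin{equation}\label{e:split}
\sqrt\nu\rho_i=\Phi(x_i+\theta)\rho_i^\circ,\qquad
\frac{B_i}{\sqrt\nu}=\frac{\varphi(x_i)}\nu\,\Phi(x_i+\theta)\rho_i^\circ,\qquad
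\frac{D_i}{\sqrt\nu}=\frac{x_i\sigma_i^\circ}{\Phi(x_i)} .
\end{equation}

\begin{lemma}\label{l:field}
If $X$ is $s$-regular and $\wt X$ is $\wt s$-regular, then
\begin{equation}\label{e:field}
x_L\le\wt x_L\le3\theta L,\qquad \wt\Phi(x)\ge e^{c\eps/\sqrt L}\,\Phi(x)\quad\text{for }0\le x\le x_L .
\end{equation}
\end{lemma}

\begin{proof}
Since $h$ is $1$-Lipschitz, Corollary \ref{c:h} gives $h(y)=y/2-s\sqrt y/\pi+O(r^{\delta/2})$ for all real $y\in[1,\Lambda]$, and likewise for $\wt h$. As $\eps\sqrt L\asymp r^\delta$, we obtain
\begin{equation}\label{e:hh}
h(y)-\wt h(y)\ge\tfrac14\eps\sqrt y\quad(\theta L\le y\le\Lambda),\qquad h(3\theta L)\ge\wt h(3\theta L)>\theta L .
\end{equation}
Now $x_L\ge\theta L$, and $x_L$ is the largest $y$ with $h(y)\le\theta L$. The same holds for $\wt x_L$ and $\wt h$. Hence \eqref{e:hh} implies the first claim.

Let $0\le x<x_L$; the case $x=x_L$ follows by continuity. Write $\log\Phi(x)=J-I$, where
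\[
I=\int_{\cE\cap[x_L,\Lambda]}\frac{dy}{y-x},\qquad J=\log\sqrt\nu+\int_{\cE\cap(\Lambda,\infty)}\frac{dy}{x-y}.
\]
The integral $\frac1{2\pi\mathrm i}\oint_{|z|=\Lambda}\frac{dz}{(z-y)(z-x)}$ equals $0$ for $0\le y<\Lambda$ and $1/(x-y)$ for $y>\Lambda$. Therefore
\[
J=\frac1{2\pi\mathrm i}\oint_{|z|=\Lambda}\frac{m(z)+\log\sqrt\nu}{z-x}\,dz
=\frac1{2\pi\mathrm i}\oint_{|z|=\Lambda}\frac{f(z)+\frac12\log(-z)}{z-x}\,dz .
\]
On the contour $|z-x|\ge\Lambda/2$. So
\begin{equation}\label{e:J}
|\wt J-J|\le\frac1{\pi\Lambda}\oint_{|z|=\Lambda}|\wt f-f|\,|dz|\le\frac{2r^{\delta/2}+\pi\eps\sqrt\Lambda}{\pi\Lambda}\le\frac{2\eps}{\sqrt\Lambda}.
\end{equation}

Next let $g=\max(h-\theta L,0)$. Integration by parts gives
\[
I=\frac{g(\Lambda)}{\Lambda-x}+\int_{x_L}^\Lambda\frac{g(y)\,dy}{(y-x)^2}.
\]
The same formula holds for $\wt I$ and $\wt g$, with the same lower limit $x_L$, because $\wt g$ vanishes on $[x_L,\wt x_L]$. By \eqref{e:hh}, $g\ge\wt g$ on $[x_L,\Lambda]$, and $g-\wt g\ge\eps\sqrt y/4$ on $[3\theta L,4\theta L]$. Thus
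\[
I-\wt I\ge\int_{3\theta L}^{4\theta L}\frac{\eps\,dy}{4y^{3/2}}=\frac{2c\,\eps}{\sqrt L}
\]
with $c=c(\theta)>0$. Since $\Lambda/L\to\infty$, the right-hand side of \eqref{e:J} is at most $c\eps/\sqrt L$ for large $r$. This proves the second claim.
\end{proof}

Note that \eqref{e:field} involves only the outer particles.

\begin{lemma}\label{l:attr}
Suppose that \eqref{e:field} holds, that $X\preceq\wt X$, and that $x_i=\wt x_i$ for some $i<L$. Then
\[
\sqrt\nu\rho_i\le\sqrt{\wt\nu}\,\wt\rho_i,\qquad
B_i/\sqrt\nu\le\wt B_i/\sqrt{\wt\nu},\qquad
D_i/\sqrt\nu\ge\wt D_i/\sqrt{\wt\nu}.
\]
\end{lemma}

\begin{proof}
For $j\ne i$ the points $x_j$ and $\wt x_j$ lie on the same side of $x_i$. On either side, $\theta/(x_i-x_j)$ increases with $x_j$. All factors being nonnegative, we get $\rho_i^\circ\le\wt\rho_i^{\,\circ}$ and $\sigma_i^\circ\ge\wt\sigma_i^{\,\circ}$. Now apply \eqref{e:split} and \eqref{e:field}. For the middle inequality, observe that $\varphi(x_i)/\nu$ and $\wt\varphi(x_i)/\wt\nu$ are both $1+O(r^{-1/2})$, whereas $\eps/\sqrt L\ge r^{-1/3}$.
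\end{proof}

We shall couple jump processes by the usual \emph{basic coupling}. If $i<L$ and $x_i=\wt x_i$, then the two particles jump together in a given direction at the smaller of their two rates, and the one with the larger rate also jumps alone at the excess rate. All other jumps are made separately. Each component retains its law. Since $\wt x_i-x_i\in\Z$, the relation $X\preceq\wt X$ can be broken only from a state with $x_i=\wt x_i$, by a lone jump of $x_i$ to the right or of $\wt x_i$ to the left.

\begin{proposition}\label{p:static}
Under \eqref{e:two}, the two ensembles can be coupled so that $X\preceq\wt X$ with probability at least $1-Cr^{-4}$.
\end{proposition}

\begin{proof}
Sample the two sets of outer particles independently. By \eqref{e:reg} and Lemma \ref{l:field}, they satisfy \eqref{e:field} with probability at least $1-Cr^{-4}$. It suffices to couple monotonically the conditional laws of the inner particles in this case.

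Keep the outer particles fixed. Let each inner particle jump right at rate $B_i/\sqrt\nu$ and left at rate $D_i/\sqrt\nu$. This is an irreducible chain on a finite set, and by \eqref{e:db} its stationary law is the conditional law in question. Define the second chain in the same way. Start both from $x_i=\wt x_i=\theta i$, $i<L$, and use the basic coupling. By Lemma \ref{l:attr}, $X\preceq\wt X$ at all times. Any limit point of the joint law, as time goes to infinity, is the required coupling.
\end{proof}

\begin{proposition}\label{p:dyn}
Let $\theta N,\theta\wt N\in[r,2r]$. The processes \eqref{e:XN} can be coupled so that, with probability at least $1-Cr^{-2}$,
\[
X_N(s)\preceq X_{\wt N}(s+\eps)\qquad\text{for all }s\in[-S,S].
\]
\end{proposition}

\begin{proof}
Couple $X_N(-S)$ and $X_{\wt N}(-S+\eps)$ by Proposition \ref{p:static}, and continue with the basic coupling. Suppose that the initial states are ordered, and that $X_N(s)$ is $s$-regular and $X_{\wt N}(s+\eps)$ is $(s+\eps)$-regular for all $s\in[-S,S]$. By Lemmas \ref{l:field} and \ref{l:attr}, every jump that would break the order then has rate zero. So we need only show that regularity holds at all times with the stated probability. We do this for $X_N$; the other process is treated identically.

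Let $Z(s)=Z_s(X_N(s))$ and $\tau=\inf\{s\ge-S:Z(s)>r^{\delta/2}\}$. The function $Z$ is right-continuous, and between jumps it is Lipschitz with constant $\pi\sqrt\Lambda$. Put $u=1/(N\sqrt\nu)$. Given $\tau\le S$, there is no jump in $(\tau,\tau+u]$ with probability $e^{-1}$, and in that case $Z>r^{\delta/3}$ on this interval. Hence, by \eqref{e:reg},
\[
e^{-1}u\,\Prob\{\tau\le S\}\le\int_{-S}^{S+1}\Prob\{Z(s)>r^{\delta/3}\}\,ds\le Cr^{-4}.
\]
Since $u\asymp r^{-3/2}$, the claim follows.
\end{proof}

\section{Proof of Biane's conjecture for all Jack parameters}

\begin{theorem}\label{t:main}
There is a family of random sets $X^\theta(s)$, $s\in\R$, such that for all $K\ge1$, $\delta>0$ and $s_1,\dots,s_k\in[-S,S]$,
\begin{equation}\label{e:main}
\TV\Big(\big(X_N(s_j)|_K\big)_{j\le k},\ \big(X^\theta(s_j)|_K\big)_{j\le k}\Big)\le CkK^{3/2}N^{-1/6+\delta}.
\end{equation}
If the numbers $n_j=\theta N^2+s_j\sqrt\theta N^{3/2}$ belong to $\Z_+$, the same bound holds with $X(\la(n_j))$ in place of $X_N(s_j)$.
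\end{theorem}

The bound is trivial unless $\delta<1/6$ and $N$ is large, so we assume both. To pass from order to equality we use the statistic
\[
\cA_K(X)=\sum_{i:\,x_i<K}\lceil K-x_i\rceil,\qquad 0\le\cA_K\le CK^2 .
\]
A jump to the right from a point of $[0,K)$ decreases $\cA_K$ by one. Other jumps to the right change neither $\cA_K$ nor $X|_K$.

\begin{lemma}\label{l:cont}
For $1\le K\le\sqrt{\theta N}$ and $-S\le s\le t\le S$,
\begin{multline*}
\Prob\{X_N(\cdot)|_K\text{ is not constant on }[s,t]\}\\
\le\E\cA_K(X_N(s))-\E\cA_K(X_N(t))\le CK^{3/2}(t-s).
\end{multline*}
\end{lemma}

\begin{proof}
The middle expression is the mean number of jumps made from $[0,K)$ during $[s,t]$. This gives the first inequality. These jumps occur at rate $\sqrt\nu\sum_{x_i<K}\rho_i$. Take $z=-\max(K,\eta_0)$, with $\eta_0$ corresponding to $q=2$. Then $\eta\ge K$, and $d_i\le CK$ when $x_i<K$. So Lemma \ref{l:det} gives $\sum_{x_i<K}\rho_i\le CK\,G(z)$. By Proposition \ref{p:local}, $\E G(z)\le C\sqrt{K/\nu}$ at each time.
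\end{proof}

\begin{lemma}\label{l:cauchy}
If $N\le\wt N\le2N$, then \eqref{e:main} holds with $X_{\wt N}(s_j)$ in place of $X^\theta(s_j)$.
\end{lemma}

\begin{proof}
Use the notation of \S3 with $r=\theta N$. We may assume $K\le\theta L$, since otherwise $\eps K^{3/2}\ge c$. Then only inner particles can lie in $[0,K)$. Consequently, $X\preceq\wt X$ implies $\cA_K(X)-\cA_K(\wt X)\ge0$, and the difference is at least $1$ if $X|_K\ne\wt X|_K$. Thus, in any coupling where the order fails with probability $O(r^{-2})$,
\begin{equation}\label{e:order}
0\le\Prob\{X|_K\ne\wt X|_K\}\le\E\cA_K(X)-\E\cA_K(\wt X)+C/r .
\end{equation}

Let $\alpha(s)=\E\cA_K(X_{\wt N}(s))$. Apply Proposition \ref{p:static} with $X_{\wt N}(s-\eps)$ as the first ensemble and $X_N(s)$ as the second. By \eqref{e:order},
\[
\E\cA_K(X_N(s))\le\alpha(s-\eps)+C/r .
\]
Now take the coupling of Proposition \ref{p:dyn}. For each $s\in[-S,S]$, the last inequality, \eqref{e:order} and Lemma \ref{l:cont} give
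\[
\Prob\{X_N(s)|_K\ne X_{\wt N}(s+\eps)|_K\}\le\alpha(s-\eps)-\alpha(s+\eps)+C/r\le C\eps K^{3/2}.
\]
By Lemma \ref{l:cont} again, $X_{\wt N}(s+\eps)|_K\ne X_{\wt N}(s)|_K$ with probability at most $C\eps K^{3/2}$. Sum both bounds over $s=s_1,\dots,s_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Any $\wt N\ge N$ is reached from $N$ by doublings followed by one step of ratio at most $2$. The corresponding bounds of Lemma \ref{l:cauchy} form a convergent geometric series. So that lemma holds for all $\wt N\ge N$, with a larger $C$. The laws of $(X_N(s_j)|_K)_{j\le k}$ thus form a Cauchy sequence of probability measures on a fixed finite set. Their limits are consistent as $K$ and the $s_j$ vary. Kolmogorov's extension theorem provides the family $X^\theta(s)$, and letting $\wt N\to\infty$ gives \eqref{e:main}.

To remove the poissonization, we may assume $K\le\sqrt{\theta N}$. Let $n=\theta N^2+s\sqrt\theta N^{3/2}$ and $u=N^{-1/6}$. By \eqref{e:XN}, the numbers of steps made by the chain up to times $s\pm u$ are Poisson variables with means $n\pm\sqrt\theta N^{4/3}$ and variances $O(N^2)$. By Chebyshev's inequality, $n$ lies between them with probability $1-O(N^{-2/3})$. In that case $X_N$ passes through $X(\la(n))$ during $[s-u,s+u]$. Lemma \ref{l:cont} now shows that
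\[
\Prob\{X(\la(n))|_K\ne X_N(s)|_K\}\le CN^{-2/3}+CK^{3/2}N^{-1/6}.
\]
Summing over $n=n_1,\dots,n_k$ completes the proof.
\end{proof}

\begin{corollary}\label{c:biane}
Let $\la$ have the law $M_{n,N}$, where $n=\theta N^2+(s+o(1))\sqrt\theta N^{3/2}$. Then $X(\la)$ converges weakly to $X^\theta(s)$ as $N\to\infty$. For $\theta=1$ the limit is the determinantal process with kernel $K_s^{\mathrm{Hermite}}$.
\end{corollary}

\begin{proof}
Passing to the limit in Lemma \ref{l:cont} gives
\begin{equation}\label{e:lip}
\Prob\{X^\theta(s)|_K\ne X^\theta(t)|_K\}\le CK^{3/2}|t-s|,\qquad s,t\in[-S,S].
\end{equation}
With Theorem \ref{t:main}, this proves the first claim. For $\theta=1$, the limit of $X_N(s)$ is identified by the theorem of Borodin and Olshanski quoted in the introduction.
\end{proof}

\section{The discrete $\beta$-Hermite process}

\begin{proposition}\label{p:count}
For every $s\in\R$ and $\gamma>0$, almost surely
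\[
\theta\cdot\#\big(X^\theta(s)\cap[0,y)\big)=\frac y2-\frac{s\sqrt y}\pi+O(y^\gamma),\qquad y\to\infty .
\]
In particular, the laws of $X^\theta(s)$ for distinct $s$ are mutually singular.
\end{proposition}

\begin{proof}
For a large integer $y$ take $N=y^{24}$, $K=y$ and $\delta=1/48$. The bound \eqref{e:main} is then $O(y^{-2})$. For $X_N(s)$, the left-hand side above differs from $h(y)$ by at most $\theta$. By Corollary \ref{c:h} with large $q$, it is within $y^\gamma$ of $y/2-s\sqrt y/\pi$ with probability $1-O(y^{-2})$. Apply the Borel--Cantelli lemma.
\end{proof}

Thus $X^\theta(s)=\{\mu_i+\theta i:i\ge0\}$, where $0\le\mu_0\le\mu_1\le\cdots$ are integers tending to infinity. The sequence $(\mu_0,\mu_1,\dots)$ is the limit of $(\la_N,\la_{N-1},\dots)$.

\begin{proposition}
Every finite nondecreasing sequence in $\Z_+$ is an initial segment of $(\mu_i)$ with positive probability.
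\end{proposition}

\begin{proof}
Choose a value of $(\mu_0,\dots,\mu_k)$ that has positive probability, with $k$ and $\mu_k$ exceeding the length and the terms of the given sequence. Changing the entries of index less than $k$ by $\pm1$, one at a time and keeping the sequence nondecreasing, we can reach a segment that begins with the given sequence. So it suffices to show that one such change preserves positivity.

Consider $X_N(s)$ on the cylinder set defined by the segment, and define $\Phi$ with $k$ in place of $L$. Suppose that a particle moves between $x$ and $x+1$. By \eqref{e:db} and \eqref{e:split}, the weight of a configuration is multiplied by
\[
\const\cdot\Big(\frac a\nu\,\Phi(x+\theta)\Phi(x+1)\Big)^{\pm1},
\]
where the constant is positive and depends only on the segment and the move. For $v=x+\theta$ and $v=x+1$ we have $v<x_k$, and
\[
\log\frac{\Phi(v)}{\sqrt\nu\,G(-\eta_0)}=\int_{\cE\cap[0,x_k]}\frac{dy}{y+\eta_0}+\int_{\cE\cap[x_k,\infty)}\Big(\frac1{y+\eta_0}-\frac1{y-v}\Big)dy
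\]
is bounded on the cylinder, uniformly in $N$. Here $\sqrt\nu\,G(-\eta_0)=\sqrt{\eta_0}\,e^{f(-\eta_0)}$, and $\|f(-\eta_0)\|_2\le C$ by Proposition \ref{p:local}. Hence, for large $N$, the weight ratio is bounded below by a positive constant on a set carrying half of the mass of the cylinder. Let $N\to\infty$.
\end{proof}

For $\theta=1$ the next formula is a case of the duality between discrete and continuous ensembles in \cite[\S3.5]{BO2}.

\begin{proposition}
If $p$ and $k=\theta p$ are positive integers, then
\[
\Prob\{\mu_0\ge k\}=\const\int_{(-\infty,s]^p}\prod_{i<j}|u_i-u_j|^{2\theta}\prod_{i=1}^pe^{-u_i^2/2}\,du_i ,
\]
where the constant normalizes the integral over $\R^p$ to one.
\end{proposition}

For example, at $\theta=1/2$ this determines the law of $\mu_0$ in terms of the largest eigenvalues of GOE matrices of even orders.

\begin{proof}
For $\gamma>\theta(N-1)$ consider the confluent hypergeometric function of a scalar matrix argument,
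\[
F_N(\alpha,\gamma;a)=\sum_{\la\in\Y(N)}\frac{[\alpha]_\la[\theta N]_\la}{[\gamma]_\la\cH(\la)}\,a^{|\la|}.
\]
We use two of its classical properties \cite[Chapter 13]{Fo}. The first is Kummer's relation $F_N(\alpha,\gamma;a)=e^{aN}F_N(\gamma-\alpha,\gamma;-a)$. The second is Euler's integral: if $\alpha$ and $\gamma-\alpha$ exceed $\theta(p-1)$, then $F_p(\alpha,\gamma;a)$ equals, up to a factor independent of $a$,
\[
\int_{[0,1]^p}\prod_{i<j}|t_i-t_j|^{2\theta}\prod_{i=1}^pe^{at_i}\,t_i^{\alpha-\theta(p-1)-1}(1-t_i)^{\gamma-\alpha-\theta(p-1)-1}\,dt_i .
\]

Take the ensemble $(N,a,0)$ with $N\ge p$ and any $a>0$. Shifting all particles by $k$ in \eqref{e:W} gives
\begin{equation}\label{e:shift}
\Prob\{\la_N\ge k\}=a^{kN}\,\E\prod_i\frac{\Gamma(x_i+1)}{\Gamma(x_i+1+k)} .
\end{equation}
With $\alpha=\theta(N-1)+1$ and $\gamma=\alpha+k$, the product is proportional to $[\alpha]_\la/[\gamma]_\la$. So, up to a factor independent of $a$, the probability equals
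\[
a^{kN}e^{-aN}F_N(\alpha,\gamma;a)=a^{kN}F_N(\theta p,\gamma;-a)=a^{\theta pN}F_p(\theta N,\gamma;-a).
\]
The last step holds term by term, since $[\theta p]_\la=0$ when $\la$ has more than $p$ rows. As $\gamma-\theta N=\theta(p-1)+1$, Euler's integral yields
\begin{equation}\label{e:lag}
\Prob\{\la_N\ge k\}=\const\int_{[0,a]^p}\prod_{i<j}|t_i-t_j|^{2\theta}\prod_{i=1}^pt_i^{\theta(N-p+1)-1}e^{-t_i}\,dt_i .
\end{equation}

To find the constant, let $a\to\infty$ with $N$ fixed. By the inequality of arithmetic and geometric means, the product in \eqref{e:shift} is at least $(|\la|/N+\theta N+k)^{-kN}$. Since $|\la|$ is Poisson with mean $aN$, Fatou's lemma shows that \eqref{e:shift} tends to $1$. Thus the constant in \eqref{e:lag} normalizes the integral over $\R_+^p$.

Finally put $a=\nu+s\sqrt\nu$ and $t_i=\nu+u_i\sqrt\nu$, where $\nu=\theta N$. The one-particle weight becomes proportional to $(1+u/\sqrt\nu)^{\nu-\theta(p-1)-1}e^{-u\sqrt\nu}$. This function tends to $e^{-u^2/2}$ and, being log-concave, is at most $Ce^{-|u|}$ for large $N$. Dominated convergence finishes the proof.
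\end{proof}

\section{Other models}

The estimates of \S\S2--3 did not require $b=0$. Hence they also determine the critical limit of the Meixner and Krawtchouk ensembles with Jack parameter.

\begin{theorem}\label{t:other}
Let $X$ be distributed according to an ensemble $(N,a,b)$ satisfying \eqref{e:crit}. Then for $K\ge1$ and $\delta>0$,
\[
\TV\big(X|_K,\ X^\theta(s)|_K\big)\le CK^{3/2}N^{-1/6+\delta}.
\]
\end{theorem}

\begin{proof}
Take $r=\nu$ and $\wt N=\lceil\nu/\theta\rceil$. As before, we may assume $\delta<1/6$ and $K\le\theta L$. Apply Proposition \ref{p:static} and \eqref{e:order} to the pairs $(X_{\wt N}(s-\eps),X)$ and $(X,X_{\wt N}(s+\eps))$, and add the results. In the notation of the proof of Lemma \ref{l:cauchy}, we get
\[
\TV\big(X|_K,\ X_{\wt N}(s+\eps)|_K\big)\le\alpha(s-\eps)-\alpha(s+\eps)+C/r\le C\eps K^{3/2}.
\]
It remains to use \eqref{e:main} and \eqref{e:lip}.
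\end{proof}

\begin{corollary}
Let $X^\theta(s)=\{\mu_i+\theta i:i\ge0\}$, and put $\mu^*_j=\#\{i:\mu_i\le j\}$. Then $\{\mu_j^*+j/\theta:j\ge0\}$ has the same law as $X^{1/\theta}(-s/\sqrt\theta)$.
\end{corollary}

\begin{proof}
Take $b=-1$ and $a=M+\theta(N-1)$, where $M=\theta N+s\sqrt{2\theta N}+O(1)$ is an integer. The ensemble lives on diagrams in the $N\times M$ rectangle, and its weights are proportional to
\[
\prod_{\square\in\la}\frac{(\theta N+\ct)(M-\ct)}{(\arm+\theta\leg+1)(\arm+\theta\leg+\theta)} .
\]
Dividing each of the four factors by $\theta$, we see that this expression is unchanged under $(\la,\theta,N,M)\mapsto(\la',1/\theta,M,N)$. In particle coordinates the weight is proportional to
\[
\prod_{i<j}Q(x_j-x_i)\prod_i\frac1{\Gamma(x_i+1)\Gamma(a-x_i+1)} .
\]
It is therefore invariant under the reflection $x\mapsto a-x$, that is, under taking the complement of the diagram in the rectangle.

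Hence the complement of $\la'$ is distributed according to the ensemble with $b=-1$, Jack parameter $1/\theta$, $M$ rows and $N$ columns. Its rows, starting from the shortest, are $N-\la'_{j+1}=\#\{i\le N:\la_i\le j\}$ for $j=0,1,\dots$. The values of the parameter $s$ in \eqref{e:crit} for the two ensembles are
\[
\frac{M-\theta N-\theta}{\sqrt{2\theta N}}\to s,\qquad \frac{N-M/\theta-1/\theta}{\sqrt{2M/\theta}}\to-\frac s{\sqrt\theta}.
\]
Apply Theorem \ref{t:other} and \eqref{e:lip} to both. The map $\mu\mapsto\mu^*$ is continuous at every sequence tending to infinity, so the identity in law passes to the limit.
\end{proof}

\end{document}
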